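\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main-theorem}{Theorem}
\newtheorem{main-corollary}[main-theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\bb}{\bar{\beta}}

\begin{document}

\title[Symmetric stably biserial algebras]{Derived equivalence classification of symmetric stably biserial algebras}
\author{Claude}
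\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-local symmetric stably biserial algebras over an algebraically closed field up to derived equivalence and up to stable equivalence of Morita type. This extends the classification of Brauer graph algebras to their socle deformations in characteristic $2$. The equivalences come from flips of ribbon graphs on surfaces of arbitrary genus.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Brauer graph algebras are among the best understood tame symmetric algebras. They originate in the theory of blocks with cyclic or dihedral defect groups, and they are exactly the symmetric special biserial algebras (see \cite{Sc}). In order to describe the algebras stably equivalent to self-injective special biserial algebras, Pogorza\l y \cite{Po} introduced the \emph{stably biserial algebras}, for which, roughly speaking, the zero relations are required to hold only modulo the socle. This class is strictly larger \cite{AIP}. Its symmetric members were determined by Antipov and Zvonareva \cite{AZ1}. In characteristic different from $2$ they are Brauer graph algebras. In characteristic $2$ there are further ones, in which the squares of some loops are non-zero elements of the socle. The same deformations occur in the work of Erdmann and Skowro\'nski on surface algebras \cite{ES1}, \cite{ES2}.

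Derived equivalences of Brauer graph algebras have been studied for a long time (see \cite{Ai}, \cite{An}, \cite{AZ2}, \cite{Ka}, \cite{MS}). Opper and Zvonareva \cite{OZ} found a complete set of invariants. Recently Li, Chen, Liu and Xing \cite{LCLX} showed that these invariants also classify Brauer graph algebras up to stable equivalence of Morita type. Neither classification covers the deformed algebras. For them, several invariants are known \cite{AZ2}, \cite[Appendix]{LCLX}, and have been used to separate them from Brauer graph algebras. To our knowledge, a classification was available only for special families, such as the algebras of dihedral type \cite{Ho}, \cite{HZ} and the domestic algebras \cite{BHS}. In this paper we settle the general case.

\bigskip

We fix an algebraically closed field $K$. Algebras are finite-dimensional, basic and indecomposable $K$-algebras, and modules are finite-dimensional left modules. Derived equivalent local algebras are isomorphic (see \cite[Chapter~6]{Zi}), so we consider only algebras with at least two simple modules.

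A \emph{Brauer graph} $\Gamma$ is a connected ribbon graph in which each vertex carries a positive integer, its \emph{multiplicity}. The number of sides of a face is its \emph{perimeter}, and a face of perimeter $1$ is a \emph{monogon}. A \emph{marked Brauer graph} is a pair $(\Gamma,L)$, where $\Gamma$ is a Brauer graph with at least two edges and $L$ is a set of monogons of $\Gamma$. It defines a symmetric algebra $\Lambda(\Gamma,L)$, in which the loops given by $L$ have non-zero square (see Section~\ref{sec:algebras}). The algebra $\Lambda(\Gamma,\emptyset)$ is the Brauer graph algebra of $\Gamma$, and every non-local symmetric stably biserial algebra is of the form $\Lambda(\Gamma,L)$.

Our main result is the following theorem.

\begin{main-theorem}\label{th:main1}
Let $K$ be of characteristic $2$, and let $(\Gamma,L)$ and $(\Gamma',L')$ be marked Brauer graphs. The following conditions are equivalent.
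\begin{enumerate}[(i)]
\item $\Lambda(\Gamma,L)$ and $\Lambda(\Gamma',L')$ are derived equivalent.
\item $\Lambda(\Gamma,L)$ and $\Lambda(\Gamma',L')$ are stably equivalent of Morita type.
\item $\Gamma$ and $\Gamma'$ have the same multiset of multiplicities and the same multiset of perimeters, both or neither of them are bipartite, and $|L|=|L'|$.
\end{enumerate}
\end{main-theorem}

The case $L=L'=\emptyset$ is the combination of the main theorems of \cite{OZ} and \cite{LCLX}, and holds in every characteristic. Thus Theorem~\ref{th:main1} completes the classification over all algebraically closed fields. That the data in (iii) are derived invariants is essentially due to Antipov and Zvonareva \cite{AZ2}. The main new point is that there are no other invariants. In particular, the position of the marked monogons is irrelevant, and so are the multiplicities of the vertices at which they lie.

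The equivalences are constructed from \emph{flips}, also known as Kauer moves (see Section~\ref{sec:flips}). We show that a flip of a marked Brauer graph corresponds to a tilting mutation of its algebra, and we prove the following combinatorial theorem.

\begin{main-theorem}\label{th:main2}
Let $(\Gamma,L)$ and $(\Gamma',L')$ be marked Brauer graphs with the same multiset of multiplicities, the same multiset of perimeters, and $|L|=|L'|$. If $\Gamma$ has a monogon, then $(\Gamma,L)$ and $(\Gamma',L')$ are related by a sequence of flips and inverse flips.
\end{main-theorem}

There is no restriction on the genus or on the other perimeters. For earlier results of this kind, concerning plane graphs and triangulations, see \cite{An} and \cite{MS}.

We record two consequences of Theorem~\ref{th:main1}. Recall that self-injective algebras $A$ and $B$ are \emph{socle equivalent} if $A/\soc A\cong B/\soc B$.

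\begin{main-corollary}\label{cor:main3}
Let $K$ be of characteristic $2$, and let $\Gamma$ be a Brauer graph with at least two edges and exactly $c$ monogons. The symmetric algebras socle equivalent to $\Lambda(\Gamma,\emptyset)$ fall into exactly $c+1$ derived equivalence classes.
\end{main-corollary}

By \cite[Theorem~1, Propositions~6.4 and~7.3]{ES1}, every algebra of generalized dihedral type is of the form $\Lambda(\Gamma,L)$, where all perimeters of $\Gamma$ are at most $3$.

\begin{main-corollary}\label{cor:main4}
Let $K$ be of characteristic $2$. For algebras $\Lambda(\Gamma,L)$ of generalized dihedral type, a complete set of derived invariants is given by the multiset of multiplicities, the numbers of faces of perimeter $1$, $2$ and $3$, and $|L|$.
\end{main-corollary}

We do not consider stable equivalences which are not of Morita type, nor the question whether the class of algebras $\Lambda(\Gamma,L)$ is closed under derived equivalence.

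In Section~\ref{sec:algebras} we define the algebras $\Lambda(\Gamma,L)$ and compare different markings of one graph. Section~\ref{sec:flips} introduces flips, and Section~\ref{sec:mutation} realizes them by tilting complexes. In Section~\ref{sec:invariants} we recover the multiplicities and perimeters from stable invariants. Theorems \ref{th:main2} and \ref{th:main1} are proved in Sections \ref{sec:proof2} and \ref{sec:proof1}.

Background material may be found in \cite{ARS}, \cite{Sc}, \cite{Zi}.

\section{Symmetric stably biserial algebras}\label{sec:algebras}

A \emph{ribbon graph} consists of a finite set $H$ of \emph{half-edges}, a fixed point free involution $\alpha\mapsto\ba$ of $H$, and a permutation $g$ of $H$, such that these two permutations generate a transitive group. We put
\[
 f(\alpha)=\overline{g(\alpha)}.
\]
The \emph{edges} are the sets $[\alpha]=\{\alpha,\ba\}$, the \emph{vertices} are the cycles of $g$, and the \emph{faces} are the cycles of $f$. We regard a face as a cyclic word in the half-edges, and its perimeter is the length of this word. The perimeters add up to twice the number of edges.

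The angle between $\alpha$ and $g(\alpha)$ is called the \emph{corner} $\alpha$. So the corners of a face are $\alpha,f(\alpha),f^2(\alpha),\dots$, in cyclic order. We identify a monogon with the half-edge $\alpha$ it consists of. It satisfies $f(\alpha)=\alpha$, that is, $g(\alpha)=\ba$.

If there are at least two edges, then no edge is stable under $g$. Hence at least one of $g(\alpha)$, $g(\ba)$ lies outside $[\alpha]$. In particular, $\alpha$ and $\ba$ are never both monogons.

Let $\Gamma$ be a Brauer graph with at least two edges, and write $m_v$ for the multiplicity of a vertex $v$. The quiver $Q$ has the edges of $\Gamma$ as vertices, and an arrow $\alpha\colon[\alpha]\to[g(\alpha)]$ for each $\alpha\in H$. Paths are composed from left to right. For $\alpha$ in a vertex $v$ of length $\ell$ we put
\[
 C_\alpha=\alpha\, g(\alpha)\cdots g^{\ell-1}(\alpha),\qquad B_\alpha=C_\alpha^{m_v}.
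\]
Given scalars $b=(b_\alpha)$ indexed by the monogons, let $\Lambda(\Gamma,b)$ be the quotient of $KQ$ by the relations
\begin{enumerate}[(R1)]
\item $\alpha f(\alpha)=0$, if $\alpha$ is not a monogon;
\item $\alpha^2=b_\alpha B_\alpha$, if $\alpha$ is a monogon;
\item $B_\alpha=B_{\ba}$, for all $\alpha\in H$.
\end{enumerate}
We denote by $e_i$ the idempotent of an edge $i=[\alpha]$, and put $s_i=B_\alpha$.

The elements $s_i$ are annihilated by all arrows. Indeed, if $\alpha$ is not a monogon, then $B_\alpha\alpha=B_{\ba}\alpha=0$, since $B_{\ba}$ ends with $f^{-1}(\alpha)$. If $\alpha$ is a monogon, then $B_\alpha\alpha=\alpha B_{\ba}=\alpha B_\alpha$ begins with $\alpha^2\ba=b_\alpha B_{\ba}\ba=0$. Finally, $\alpha B_{g(\alpha)}=B_\alpha\alpha$ for all $\alpha$.

We recall the basic properties of $\Lambda=\Lambda(\Gamma,b)$ (see \cite{AZ1}, \cite{ES2}). It has a basis consisting of the $e_i$, the $s_i$, and the proper initial subpaths of positive length of the $B_\alpha$. The only products of basis elements which depend on $b$ are those in (R2). The algebra is biserial, and its socle is spanned by the $s_i$. The linear form $t$ which is $1$ on the $s_i$ and $0$ on the other basis elements is symmetrizing.

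Let $V$ be the set of vertices of $\Gamma$. For an edge $i$, let $\partial i\in\bZ^V$ be the sum of its two endpoints. Counting basis elements gives
\begin{equation}\label{eq:cartan}
 \dim e_i\Lambda e_j=\langle\partial i,\partial j\rangle,
 \qquad\text{where }\langle x,y\rangle=\sum_{v\in V}m_vx_vy_v .
\end{equation}

For a set $L$ of monogons, we write $\Lambda(\Gamma,L)$ for the algebra with $b_\alpha=1$ for $\alpha\in L$ and $b_\alpha=0$ otherwise. If $\alpha$ is a monogon and $\lambda\in K^*$, the substitution $\alpha\mapsto\lambda\alpha$, $\ba\mapsto\lambda^{-1}\ba$ fixes all the cycles $B_\beta$, and rescales $b_\alpha$ by an arbitrary non-zero factor as $\lambda$ varies. Therefore
\begin{equation}\label{eq:scale}
 \Lambda(\Gamma,b)\cong\Lambda(\Gamma,L),\qquad\text{where } L=\{\alpha\mid b_\alpha\neq0\}.
\end{equation}

The following theorem is proved in \cite[Section~5]{AZ1} and \cite[Theorem~5.3]{ES2}. Part (i) is the only property of stably biserial algebras that we need.

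\begin{theorem}\label{th:structure}
Let $A$ be a symmetric algebra with at least two simple modules.
\begin{enumerate}[(i)]
\item If $A$ is stably biserial, then $A\cong\Lambda(\Gamma,b)$ for some $\Gamma$ and $b$. If the characteristic of $K$ is not $2$, one may take $b=0$.
\item If $A$ is socle equivalent to $\Lambda(\Gamma,\emptyset)$, then $A\cong\Lambda(\Gamma,b)$ for some $b$.
\end{enumerate}
\end{theorem}

\emph{From now on, $K$ has characteristic $2$.} The next lemma extends the computation in \cite[Example~6.5]{ES1} to arbitrary graphs and multiplicities.

\begin{lemma}\label{lem:square}
Let $\Lambda=\Lambda(\Gamma,L)$ and $J=\rad\Lambda$. Let $\alpha$ be a monogon and $i=[\alpha]$.
\begin{enumerate}[(i)]
\item There is an element $x\in e_iJe_i\setminus J^2$ with $x^2=0$ if and only if $\alpha\notin L$.
\item If $\alpha\in L$, then $\Lambda$ is not special biserial.
\end{enumerate}
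\end{lemma}

\begin{proof}
(i) If $\alpha\notin L$, take $x=\alpha$. Now let $\alpha\in L$, and let $m$ be the multiplicity of the vertex containing $\alpha$. Write $C_\alpha=\alpha z$. Then $z\in J^2$, and
\[
 z^2=0,\qquad \alpha^2=(\alpha z)^m=(z\alpha)^m=s_i .
\]
A basis of $e_iJe_i$ consists of $s_i$ and the alternating words in $\alpha,z$ of lengths $1,\dots,2m-1$. Suppose that $x=\sum c_ww$, written in this basis, satisfies $c_\alpha\neq0$ and $x^2=0$.

The form $t$ is symmetric and the characteristic is $2$, so $t(x^2)=\sum c_w^2\,t(w^2)$. For odd $m$ this equals $c_\alpha^2$, which is a contradiction. For even $m$ it equals $(c_\alpha+c'+c'')^2$, where $c'$ and $c''$ are the coefficients of $(\alpha z)^{m/2}$ and $(z\alpha)^{m/2}$. Consider the homomorphism
\[
 e_i\Lambda e_i\longrightarrow M_2\bigl(K[u]/(u^m)\bigr),\qquad
 \alpha\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
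 z\mapsto\begin{pmatrix}0&0\\u&0\end{pmatrix},
\]
and let $X$ be the image of $x$. The upper right entry of $X^2$ is $X_{12}\tr X$, and $X_{12}$ is a unit. Hence $\tr X=0$. The coefficient of $u^{m/2}$ in $\tr X$ is $c'+c''$. So again $t(x^2)=c_\alpha^2\neq0$, a contradiction.

(ii) In any bound quiver presentation of $\Lambda$, two arrows $x,y$ start at $i$, and modulo $J^2$ they are non-zero multiples of $\alpha$ and $\ba$. We have $x^2\neq0$ by (i), and $xy\neq0$ because $\alpha\ba\notin J^3$. This is not allowed in a special biserial presentation.
\end{proof}

The degeneration in the next proof is the one used in \cite[Proposition~6.2]{ES1}. The idea of detecting deformed loops by the algebraic group $\Out(\Lambda)$ of outer automorphisms is due to Antipov and Zvonareva \cite{AZ2}, who compute the rank of a maximal torus. For our purpose a comparison of dimensions is enough.

\begin{proposition}\label{prop:out}
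If $L\subsetneq L'$ are sets of monogons of $\Gamma$, then
\[
 \dim\Out\Lambda(\Gamma,L)>\dim\Out\Lambda(\Gamma,L').
\]
\end{proposition}

\begin{proof}
Put $A=\Lambda(\Gamma,L)$ and $A'=\Lambda(\Gamma,L')$. Consider the number of edges $i$ such that $e_iJe_i\setminus J^2$ contains an element with square zero. It is an isomorphism invariant, since complete sets of primitive orthogonal idempotents are conjugate. If $i$ does not contain an element of $L'\setminus L$, then the local algebra at $i$ and its subspace $e_iJ^2e_i$ are the same for $A$ and $A'$. By Lemma~\ref{lem:square}, the remaining edges are counted for $A$ and not for $A'$. Hence $A\not\cong A'$.

For $\lambda\in K$, let $b$ be $1$ on $L$, $\lambda$ on $L'\setminus L$, and $0$ elsewhere. This gives a line in the variety of algebra structures on $K^{\dim A}$. By \eqref{eq:scale}, $A$ lies in the closure of the orbit of $A'$ under the general linear group. The two orbits are distinct, so the orbit of $A$ has smaller dimension, and $\dim\Aut A>\dim\Aut A'$. Moreover, the centres satisfy $\dim Z(A)\geq\dim Z(A')$ by semicontinuity. The claim now follows from
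\[
 \dim\Out A=\dim\Aut A-\dim A+\dim Z(A)
\]
and the same formula for $A'$.
\end{proof}

\section{Flips of ribbon graphs}\label{sec:flips}

Let $\Gamma$ be a ribbon graph with at least two edges, and $e$ an edge. Put $H_-=H\setminus e$. Let $g_-$ be the permutation of $H_-$ obtained by erasing the half-edges of $e$ from the cycles of $g$, and put $f_-(\theta)=\overline{g_-(\theta)}$. A half-edge of $e$ which is not fixed by $g$ lies between $\theta$ and $g_-(\theta)$ for a unique $\theta\in H_-$. We say that it \emph{occupies} the corner $\theta$.

The \emph{flip} $\mu_e\Gamma$ is obtained by moving the half-edges which occupy a corner $\theta$ into the corner $f_-(\theta)$, keeping their order. A half-edge fixed by $g$ stays where it is. In other words, the ends of $e$ slide along the following edges. The result is connected, and its vertices correspond naturally to those of $\Gamma$.

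We name the half-edges $\alpha,\ba$ of $e$ so that $g(\ba)\notin e$, and put $\delta=f(\ba)$. There are three types of flips. In each of them, the faces of $\mu_e\Gamma$ arise from those of $\Gamma$ by replacing subwords, as follows.
\begin{enumerate}[(a)]
\item $g(\alpha)\notin e$. With $\gamma=f(\alpha)$, we replace $\alpha\gamma$ by $\delta\alpha$, and $\ba\delta$ by $\gamma\ba$.
\item $g(\alpha)=\alpha$. We replace $\alpha\ba\delta$ by $\delta\alpha\ba$.
\item $g(\alpha)=\ba$. We replace $\ba\delta$ by $\delta\ba$, and $\alpha$ remains a monogon.
\end{enumerate}
Hence the faces of $\mu_e\Gamma$ also correspond to those of $\Gamma$. Perimeters are preserved, and the monogons are the same half-edges as before. So we may flip marked Brauer graphs, keeping the multiplicities and the set $L$.

A ribbon graph is \emph{labelled} if its vertices and faces carry distinct names. We consider labelled graphs up to isomorphisms which preserve the names, and call two of them \emph{flip equivalent} if they are related by flips and inverse flips.

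We shall also insert and delete edges. Let $\Delta$ be a ribbon graph and $\Phi$ a face of perimeter $P$. Let $p\geq2$ and $q\geq1$ be integers with $p+q=P+2$. For a corner $\theta$ of $\Phi$, let $\Delta[\theta]$ be obtained by inserting a new edge from the corner $\theta$ to the corner $f^{q-1}(\theta)$. For $q=1$ this is a loop whose two ends are consecutive in the corner $\theta$. The new edge splits $\Phi$ into two faces. One has perimeter $q$ and contains $f(\theta),\dots,f^{q-1}(\theta)$. The other has perimeter $p$ and contains $\theta$. The names of these two faces are fixed independently of $\theta$.

Conversely, suppose that the half-edges of an edge $e$ of $\Gamma$ lie in different faces, of perimeters $p\geq2$ and $q$. Deleting $e$ merges these faces and gives a ribbon graph $\Delta=\Gamma\setminus e$ with the same vertices, and $\Gamma=\Delta[\theta]$ for some $\theta$.

By the \emph{corners of an edge} $[\beta]$ we mean the corners $\beta$ and $\bb$.

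\begin{lemma}\label{lem:insert}
With this notation, the following statements hold.
\begin{enumerate}[(i)]
\item The flip of $\Delta[\theta]$ at the new edge is $\Delta[f(\theta)]$. Hence the $P$ labelled graphs $\Delta[\theta]$ are flip equivalent.
\item Let $\Delta$ have at least two edges, and let $e$ be one of them. Suppose that neither $\theta$ nor $f^{q-1}(\theta)$ is a corner of $e$. Then $\mu_e(\Delta[\theta])=(\mu_e\Delta)[\theta']$ for some corner $\theta'$ of the face $\Phi$ of $\mu_e\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the definition of the flip. In (ii), the half-edges of $e$ have the same images under $g$ in $\Delta$ and in $\Delta[\theta]$. So the two flips at $e$ move the same half-edges along the same edges, and they replace the same subwords. These subwords do not involve the new edge. Hence the new edge still separates the same two faces after the flip, and deleting it gives $\mu_e\Delta$.
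\end{proof}

Note that each corner of $e$ which lies in $\Phi$ excludes at most two of the $P$ choices of $\theta$ in (ii), and only one if $q=1$.

\section{Tilting mutations}\label{sec:mutation}

For $L=\emptyset$ the following theorem goes back to Kauer \cite{Ka} (see also \cite{Ai}). The complex in its proof is the usual Okuyama--Rickard complex. We need to follow the deformed relations through the computation of its endomorphism algebra.

\begin{theorem}\label{th:mutation}
Let $(\Gamma,L)$ be a marked Brauer graph and $e$ an edge. Then the algebras $\Lambda=\Lambda(\Gamma,L)$ and $\Lambda'=\Lambda(\mu_e\Gamma,L)$ are derived equivalent.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:flips}, and write $f'$ and $B'_\theta$ for the data of $\mu_e\Gamma$. Put $P_i=\Lambda e_i$ and $P_\theta=P_{[\theta]}$. Maps are composed from left to right, so that $\Hom(P_i,P_j)=e_i\Lambda e_j$.

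\smallskip
(1) \emph{The complex.} Let $T_e$ be the complex $P_e\xrightarrow{d}X$, in degrees $-1$ and $0$, where, according to the type of the flip,
\[
\begin{array}{lll}
 \text{(a)} & X=P_\gamma\oplus P_\delta, & d=(\alpha,\ \ba);\\
 \text{(b)} & X=P_\delta, & d=\ba;\\
 \text{(c)} & X=P_\delta\oplus P_\delta, & d=(\alpha\ba,\ \ba).
\end{array}
\]
Put $T_i=P_i$ for $i\neq e$, and $T=\bigoplus_iT_i$. Every basis path from $e$ to another vertex of $Q$ begins with a component of $d$. Thus $d$ is a left $\add(\bigoplus_{i\neq e}P_i)$-approximation, and $T$ is a silting complex \cite[Theorem~2.31]{AI}. Since $\Lambda$ is symmetric, $T$ is a tilting complex \cite[Example~2.8]{AI}. By Rickard's theorem \cite{Ri1}, it suffices to construct an isomorphism $\varphi\colon\Lambda'\to\End(T)$, where endomorphisms are taken up to homotopy. We write an endomorphism of $T_e$ as the pair of its components on $P_e$ and $X$.

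\smallskip
(2) \emph{The images of the arrows.} For $\theta\in H_-$, let $\hat\theta\in\Lambda$ be the path consisting of $\theta$ followed by the half-edges of $e$ which occupy the corner $\theta$ in $\Gamma$. Let $S\subseteq H_-$ be the set of corners occupied in $\mu_e\Gamma$. So $S=\{\gamma,\delta\}$ in type (a), and $S=\{\delta\}$ otherwise. We define $\varphi$ on the arrows as follows.
\begin{itemize}
\item For $\theta\in H_-\setminus S$, put $\varphi(\theta)=\hat\theta$.
\item For $\theta\in S$, let $\varphi(\theta)$ be the inclusion of the summand $P_\theta$ of $X$. In type (c) we take the first summand.
\item Let $\varphi(\ba)$ be the projection of $X$ onto its last summand, followed by $\hat\delta$.
\item In type (a), let $\varphi(\alpha)$ be the projection onto the first summand, followed by $\hat\gamma$. In type (b), put $\varphi(\alpha)=(\alpha,0)$. In type (c), put $\varphi(\alpha)=(\alpha,N)$, where $N$ maps the first summand identically onto the second and kills the second.
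\end{itemize}
These are chain maps. This follows from $\ba\delta=0$, together with $\alpha\gamma=0$ in type (a), $\alpha\ba=0$ in type (b), and $\alpha^2\ba=0$ in type (c).

For $\theta\in H_-$, consider the path of the new quiver consisting of $\theta$ followed by the half-edges of $e$ which occupy the corner $\theta$ in $\mu_e\Gamma$. By construction, its image is $\hat\theta$. We denote its last arrow by $\theta^+$. Then
\[
 f'(\theta^+)=f_-(\theta),\qquad \varphi(\theta^+)=\pi_\theta\hat\theta,
\]
where $\pi_\theta$ is the identity if $\theta\notin S$, and one of the above projections if $\theta\in S$.

\smallskip
(3) \emph{The relations {\rm(R3)}.} By (2) we have $\varphi(B'_\theta)=B_\theta$ for $\theta\in H_-$. This gives (R3) at all edges other than $e$.

Put $\sigma=(s_e,0)\in\End(T_e)$. Let $P_j$ be one of the displayed summands of $X$, and $w$ the corresponding component of $d$. Let $w^*$ be the path which completes $w$ to $B_\alpha$ or $B_{\ba}$. Then $ww^*=s_e$ and $w^*w=s_j$. If $d$ has a second component $w'$, then $w^*w'=0$. Indeed, this product contains a relation (R1), except for $w=\ba$ in type (c), where it ends with $\alpha^2\ba=0$. Using $w^*\colon P_j\to P_e$ as a homotopy, we see that the endomorphism of $T_e$ which is $s_j$ on the chosen summand and zero elsewhere is homotopic to $-\sigma=\sigma$.

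The map $\varphi(B'_{\ba})$ is of this form, and so is $\varphi(B'_\alpha)$ in types (a) and (c). In type (b) we have $\varphi(B'_\alpha)=(B_\alpha,0)=\sigma$. Hence $\varphi(B'_\alpha)=\varphi(B'_{\ba})=\sigma$ in all types.

\smallskip
(4) \emph{The relations {\rm(R1)} and {\rm(R2)}.} We begin with the arrows which are not of the form $\theta^+$. They give the zero relations $\gamma\ba$, $\delta\alpha$ in type (a), $\delta\alpha$, $\alpha\ba$ in type (b), and $\delta\ba$ in type (c). The images of these paths are zero as chain maps. In type (c) there is also the relation (R2) for $\alpha$, and it holds because
\[
 \varphi(\alpha)^2=(\alpha^2,0)=b_\alpha\sigma=b_\alpha\varphi(B'_\alpha).
\]

Now let $\theta\in H_-$ and $\varepsilon=f_-(\theta)$. We have to compute $\varphi(\theta^+)\varphi(\varepsilon)$.

Suppose that $\varepsilon\notin S$. Then the corner $\theta$ is not occupied in $\Gamma$, so $\hat\theta=\theta$ and $\varepsilon=f(\theta)$. The product is $\pi_\theta\theta\hat\varepsilon$, and it vanishes unless $\theta$ is a monogon. If $\theta$ is a monogon, then $\theta^+=\theta=\varepsilon$, and the product is $\theta^2=b_\theta\varphi(B'_\theta)$, as required.

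Suppose that $\varepsilon\in S$. Then $\theta^+\neq\varepsilon$, so we must show that the product is zero. The corner $\theta$ is occupied in $\Gamma$, and the arrow $\theta$ is a map $P_\theta\to P_e$. Since $\theta f(\theta)=0$, we have $\theta d=\hat\theta\varphi(\varepsilon)$. If $\theta\in S$, then also $d\pi_\theta\theta=0$, because this is $\alpha\gamma$ or $\ba\delta$. In either case $\pi_\theta\theta$ is a null-homotopy of $\varphi(\theta^+)\varphi(\varepsilon)$.

\smallskip
(5) \emph{Bijectivity.} We have shown that $\varphi$ is an algebra homomorphism. The linear form $(x,y)\mapsto t(x)-t(\tr y)$ vanishes on null-homotopic endomorphisms of $T_e$, and takes the value $1$ on $\sigma$. Thus $\varphi(B'_\theta)\neq0$ for all $\theta\in H$. Every non-zero ideal of $\Lambda'$ contains some $B'_\theta$, so $\varphi$ is injective.

Extend $\partial$ linearly to the Grothendieck group of projective modules. Since $T$ is tilting, \eqref{eq:cartan} gives $\dim\Hom(T_i,T_j)=\langle\partial T_i,\partial T_j\rangle$. In types (a) and (c), the vector $\partial T_e=\partial X-\partial e$ is the sum of the endpoints of $e$ in $\mu_e\Gamma$. In type (b) the same holds up to the sign of the coordinate at the vertex $\{\alpha\}$, and no other edge meets this vertex. Applying \eqref{eq:cartan} to $\Lambda'$, we obtain $\dim\End(T)=\dim\Lambda'$. Therefore $\varphi$ is an isomorphism.
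\end{proof}

\section{Stable invariants}\label{sec:invariants}

Let $A$ and $A'$ be non-simple symmetric algebras which are stably equivalent of Morita type. We use the following known facts.
\begin{enumerate}[(S1)]
\item There is an isomorphism of their stable Auslander--Reiten quivers which commutes with the syzygy operator $\Omega$. The cokernels of their Cartan matrices, being the Grothendieck groups of the stable categories, are isomorphic (see \cite[Chapter~X]{ARS}, \cite[Chapter~5]{Zi}).
\item As $K$ has positive characteristic, the algebras $Z(A)/(Z(A)\cap\soc A)$ and $Z(A')/(Z(A')\cap\soc A')$ are isomorphic \cite[Theorem~1.7]{ZZ}.
\item The identity components of $\Out A$ and $\Out A'$ are isomorphic algebraic groups \cite{Rou}.
\item If $A$ is biserial, then $A$ and $A'$ have the same number of simple modules \cite[Corollary~6.6]{SMS}.
\item If $A$ is a Brauer graph algebra, then so is $A'$ \cite{CLLX}.
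\end{enumerate}
For derived equivalent algebras, (S4) is immediate and (S5) is the main result of \cite{AZ2}. The invariants in the next proof are of the kind used in \cite{AZ2} and \cite{LCLX}.

\begin{proposition}\label{prop:invariants}
Suppose that $\Gamma$ and $\Gamma'$ both have a monogon, and that $\Lambda(\Gamma,L)$ and $\Lambda(\Gamma',L')$ are stably equivalent of Morita type. Then $\Gamma$ and $\Gamma'$ have the same multisets of multiplicities and of perimeters.
\end{proposition}

\begin{proof}
Put $\Lambda=\Lambda(\Gamma,L)$. Let $n$ be the number of edges and $c$ the number of monogons of $\Gamma$. We recover the two multisets from the invariants above. By (S4), the number $n$ is known.

\smallskip
(1) The graph $\Gamma$ is connected and has a loop. Hence the image of $\partial\colon\bZ^n\to\bZ^V$ is the lattice of vectors with even coordinate sum, which has index $2$. By \eqref{eq:cartan}, the Cartan matrix is congruent over $\bZ$ to the direct sum of a zero matrix and a Gram matrix of this lattice. So its cokernel has rank $n-|V|$, and the torsion subgroup has order $4\prod_vm_v$. By (S1), we know $|V|$ and $\prod_vm_v$.

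\smallskip
(2) By \cite[Proposition~4.1]{AZ2}, the centre of $\Lambda$ is spanned by $1$, the $s_i$, the elements
\[
 x_{v,j}=\sum_{\alpha\in v}C_\alpha^j\qquad(v\in V,\ 1\leq j<m_v),
\]
and, for each monogon $\alpha$, the path $y_\alpha$ with $B_\alpha=\alpha y_\alpha$. Modulo the socle, the only non-zero products among the $x_{v,j}$ and $y_\alpha$ are $x_{v,j}x_{v,k}=x_{v,j+k}$ for $j+k<m_v$.

Let $M$ be the multiset consisting of all $m_v\geq2$ and $c$ further copies of $2$. For $j\geq1$, the $j$-th radical layer of $Z(\Lambda)/\soc\Lambda$ has dimension equal to the number of members of $M$ greater than $j$. So $M$ is known, by (S2). The product of its members is $2^c\prod_vm_v$. Together with (1), this determines $c$, then the multiplicities different from $1$, and finally all multiplicities.

\smallskip
(3) The algebras $\Lambda$ and $\Lambda_0=\Lambda(\Gamma,\emptyset)$ have the same quotient by the socle. They therefore have the same non-projective indecomposable modules and the same stable Auslander--Reiten quiver. Call such a module a \emph{boundary module} if the middle term of its almost split sequence has only one non-projective indecomposable summand.

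By the description of almost split sequences in \cite[Section~3]{BR} (see also \cite{Rog}), the boundary modules are the pairwise non-isomorphic uniserial modules $\Lambda_0\alpha$, for $\alpha\in H$, and certain band modules. The latter are fixed by the translation $\tau$. Over $\Lambda_0$ we have $\tau=\Omega^2$ and $\Omega(\Lambda_0\alpha)=\Lambda_0f^{-1}(\alpha)$. Hence the boundary modules not fixed by $\tau$ are the $\Lambda_0\alpha$ with $\alpha$ in a face of perimeter at least $3$.

For these $\alpha$ we have $\Lambda_0\alpha\cong\Lambda\alpha$, and the kernel of right multiplication by $\alpha$ on $\Lambda e_{[\alpha]}$ is $\Lambda f^{-1}(\alpha)$. Thus the lengths of the $\Omega_\Lambda$-orbits of these modules are exactly the perimeters which are at least $3$. They are known by (S1). We also know $c$, and all perimeters add up to $2n$. This determines the number of faces of perimeter $2$.
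\end{proof}

\section{Proof of Theorem \ref{th:main2}}\label{sec:proof2}

We prove the following stronger statement. Theorem~\ref{th:main2} follows from it by choosing the names so that they match the multiplicities, the perimeters and the marked monogons.

\begin{theorem}\label{th:labelled}
Let $\Gamma$ and $\Gamma'$ be labelled ribbon graphs with at least two edges. Suppose that they have the same names of vertices and of faces, that faces with the same name have the same perimeter, and that some face is a monogon. Then $\Gamma$ and $\Gamma'$ are flip equivalent.
\end{theorem}

We fix one monogon, call it the \emph{base}, and denote its edge by $o$. The \emph{dual graph} has the faces as nodes, and each edge joins the faces containing its two half-edges. It is connected, and remains so when we remove the base and $o$. A spanning tree $T$ of what is left will be called a \emph{tree} of $\Gamma$.

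Deleting the edges of $T$ gives a labelled ribbon graph $\Gamma\setminus T$ with the same vertices and two faces: the base, and a \emph{large face}. The latter has odd perimeter
\begin{equation}\label{eq:large}
 P=2+\sum_F(p_F-2),
\end{equation}
where $F$ runs through the faces of $\Gamma$ other than the base, and $p_F$ is the perimeter of $F$. By Lemma~\ref{lem:insert}(i), after a flip at an edge of $T$ the set $T$ is still a tree, and $\Gamma\setminus T$ is unchanged.

We first show that $\Gamma\setminus T$ determines the flip class of $\Gamma$. Then we treat graphs with two faces, and finally we lift their flips.

\begin{lemma}\label{lem:tree}
Let $T$ and $T'$ be trees of graphs $\Gamma$ and $\Gamma'$ as in Theorem~\ref{th:labelled}. If $\Gamma\setminus T\cong\Gamma'\setminus T'$, then the pairs $(\Gamma,T)$ and $(\Gamma',T')$ are related by flips and inverse flips at tree edges.
\end{lemma}

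\begin{proof}
We use induction on $|T|$, the case $T=\emptyset$ being trivial.

Suppose that all perimeters are at most $2$. By \eqref{eq:large} we have $P=1$, and there is exactly one monogon other than the base. The dual graph is then a path between the two monogons, and $(\Gamma,T)$ is determined by the order of the faces of perimeter $2$ along this path. The flip at an edge between two such faces replaces $(\alpha\gamma)$, $(\ba\delta)$ by $(\delta\alpha)$, $(\gamma\ba)$, and so interchanges them. This settles the case.

Otherwise choose a face $U$ of perimeter $p\geq3$. Choose another face $W$, different from the base, and let $q$ be its perimeter. We first arrange that a tree edge joins $U$ and $W$. Suppose that the path from $U$ to $W$ in $T$ begins with faces $U,U_1,U_2$. Let $\theta$ be the half-edge in $U_1$ of the tree edge between $U_1$ and $U_2$. By Lemma~\ref{lem:insert}(i), repeated flips at the tree edge between $U$ and $U_1$ bring $\theta$ into $U$. This shortens the path. We apply this procedure to both $\Gamma$ and $\Gamma'$.

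Now delete the tree edge between $U$ and $W$ in both graphs, and call the merged face $\Phi$. By induction, the resulting graphs are related by flips and inverse flips at tree edges. By Lemma~\ref{lem:insert}(i), all ways of splitting $\Phi$ into $U$ and $W$ are related by flips at the new edge. So it suffices to show that each flip at a tree edge $e$ lifts to at least one splitting.

The two corners of $e$ lie in different faces, so at most one of them lies in $\Phi$. If $q\geq2$, it excludes at most two of the $p+q-2\geq3$ splittings. If $q=1$, it excludes one of the $p-1\geq2$ splittings. Lemma~\ref{lem:insert}(ii) applies to any remaining splitting.
\end{proof}

Let $\Theta$ be a ribbon graph with one face. It has no monogon, so a half-edge $\beta$ with $g(\beta)\neq\beta$ satisfies $g(\beta)\notin[\beta]$. The \emph{slide} of such a $\beta$ removes $\beta$ from its vertex and reinserts it immediately after $f(\beta)$. In contrast with a flip, the other end $\bb$ does not move. In the face of $\Theta$, the letter following $\beta$ is transferred to the position just before $\bb$. In particular, there is still one face, and repeated slides rotate the subword between $\beta$ and $\bb$ cyclically.

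The second half of the next proof is the classical reduction of a surface word to normal form.

\begin{lemma}\label{lem:slides}
Two ribbon graphs with one face, the same named vertices and the same number of edges are related by slides and inverse slides.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, and allow a single vertex without edges as a trivial case.

Suppose that there are at least two vertices, and fix a vertex $v$. Choose $\varepsilon\in v$ with $\bar\varepsilon\notin v$. Sliding $g^{-1}(\varepsilon)$ repeatedly, we reach $v=\{\varepsilon\}$. Let $\Theta_1$ be obtained by removing $v$ and the pendant edge $[\varepsilon]$. If $\Theta_1$ has no edges, the graph is determined. Otherwise $\Theta_1$ has one face, with at least two corners. The slide of $\bar\varepsilon$ moves the pendant edge to the next corner of this face, so all its positions are equivalent. The slide of a half-edge $\beta$ of $\Theta_1$ can be performed in the presence of the pendant edge, as soon as the latter is not in the corner $\beta$. The claim follows by induction.

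Suppose that there is only one vertex. Call a subword $\alpha\beta\ba\bb$ of the face a \emph{block}. Assume that some disjoint blocks have been formed, and that two edges outside these blocks are interlaced. Then the face has the form $\alpha X\beta Y\ba Z\bb W$. Three rotations give
\[
 \alpha X\beta Y\ba Z\bb W\ \to\
 \alpha\beta YX\ba Z\bb W\ \to\
 \alpha\beta\ba ZYX\bb W\ \to\
 \alpha\beta\ba\bb\,WZYX .
\]
This creates a new block and keeps the old ones.

We continue until no two edges outside the blocks are interlaced. If any edge remains outside the blocks, then the face has a subword $\alpha R\ba$, where $R$ is a possibly empty product of blocks. The set consisting of $\alpha$ and the letters of $R$ is then stable under $g$ and does not contain $\ba$. This is impossible, as there is only one vertex. Hence the face is a product of blocks, and the graph is determined by its number of edges.
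\end{proof}

The monogon is needed in order to turn slides into flips.

\begin{lemma}\label{lem:two}
Let $\Delta$ and $\Delta'$ be labelled ribbon graphs with the same named vertices and the same number of edges, each having only the base and a large face. Then they are related by flips at $o$, flips of type {\rm(a)}, and their inverses.
\end{lemma}

\begin{proof}
If $o$ is the only edge, there is nothing to prove. Otherwise $\Theta=\Delta\setminus o$ has one face, and flips at $o$ move the loop $o$ into any corner of $\Theta$.

Suppose that $\beta$ can be slid in $\Theta$. Move $o$ into the corner $\bb$. The flip at $[\beta]$ is then of type (a). It slides $\beta$, while $\bb$ only passes from one side of the loop $o$ to the other. So its effect on $\Theta$ is exactly the slide of $\beta$. Now apply Lemma~\ref{lem:slides}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:labelled}]
Choose trees $T$ and $T'$. By \eqref{eq:large}, Lemma~\ref{lem:two} applies to $\Gamma\setminus T$ and $\Gamma'\setminus T'$. Let $\Delta\to\mu_e\Delta$ be one of the flips in the resulting chain. We show that edges can be inserted into the large face of $\Delta$ so as to produce faces with the prescribed names and perimeters, without ever using a corner of $e$. By Lemma~\ref{lem:insert}(ii), the flip at $e$ then lifts to the resulting graph. Lemma~\ref{lem:tree} connects the lifts of consecutive flips to each other, and connects the two ends of the chain to $\Gamma$ and $\Gamma'$. So this will finish the proof.

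Since $\Delta$ has at least two edges, we have $P\geq3$. By \eqref{eq:large}, one of the prescribed faces, say $U$, has perimeter $p\geq3$. We split off the other faces from the large face one at a time, in order of increasing perimeter. What remains at the end is $U$.

Let $P'$ be the perimeter of the large face just before a face of perimeter $q$ is split off. This step changes the perimeter to $P'+2-q$. By our choice of order,
\[
 P'\geq P\quad\text{if }q\leq2,\qquad
 P'\geq p+q-2\geq4\quad\text{if }q\geq3 .
\]
In particular, $P'+2-q\geq3$, so there are $P'$ possible insertions.

If $e=o$, at most one corner of $e$ lies in the large face. It excludes at most two of the $P'\geq3$ insertions.

If the flip is of type (a), the four distinct half-edges $\alpha,\gamma,\ba,\delta$ lie in the large face of $\Delta$. Since $P$ is odd, we get $P\geq5$. The two corners of $e$ exclude at most four insertions. So a suitable insertion exists unless $P'=4$, $p=q=3$, and both corners of $e$ are still in the large face. In that case the large face is $(\alpha\gamma\ba\delta)$, because the corners of $e$ have not been used. We then join the corners $\gamma$ and $\delta$.
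\end{proof}

\section{Proof of Theorem \ref{th:main1}}\label{sec:proof1}

If $L=L'=\emptyset$, the theorem holds by \cite{OZ} and \cite{LCLX}. So assume that at least one of $L$, $L'$ is non-empty.

Suppose that (iii) holds. Then both graphs have a monogon, and (i) follows from Theorems \ref{th:main2} and \ref{th:mutation}.

Derived equivalent self-injective algebras are stably equivalent of Morita type \cite[Corollary~5.5]{Ri2}. Hence (i) implies (ii).

Suppose that (ii) holds. By Lemma~\ref{lem:square}(ii) and (S5), both $L$ and $L'$ are non-empty. Both graphs then have a loop, so neither is bipartite. By Proposition~\ref{prop:invariants}, they have the same multiplicities and perimeters. Assume that $|L|<|L'|$. The two graphs have the same number of monogons, so there is a set $L''\supsetneq L$ of monogons of $\Gamma$ with $|L''|=|L'|$. By the implications already proved, $\Lambda(\Gamma,L'')$ is stably equivalent of Morita type to $\Lambda(\Gamma',L')$. Now (S3) gives
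\[
 \dim\Out\Lambda(\Gamma,L)=\dim\Out\Lambda(\Gamma',L')=\dim\Out\Lambda(\Gamma,L''),
\]
contrary to Proposition~\ref{prop:out}. By symmetry $|L|=|L'|$, and (iii) holds. \qed

\medskip

Corollary~\ref{cor:main3} follows from Theorem~\ref{th:main1}, Theorem~\ref{th:structure}(ii) and \eqref{eq:scale}, since all the algebras $\Lambda(\Gamma,L)$ are socle equivalent and $|L|$ takes the values $0,\dots,c$.

For Corollary~\ref{cor:main4} it remains to see that, when all perimeters are at most $3$, they decide whether $\Gamma$ is bipartite. A face of odd perimeter gives a closed walk of odd length. If all perimeters are $2$, the dual graph is a cycle. Then $\Gamma$ consists of parallel edges between two vertices, and is bipartite.

We conclude with a small example in which the marked loop changes its vertex.

\begin{example}
Let $\Gamma$ have the vertices $v=(\alpha\ \ba\ \beta)$ and $w=(\eta\ \bar\eta\ \bb)$, with $m_v\neq m_w$. Its faces are $(\alpha)$, $(\eta)$ and $(\ba\ \bb\ \bar\eta\ \beta)$. The quiver has loops only at $[\alpha]$ and $[\eta]$, and the local algebras there have dimensions $4m_v$ and $4m_w$. By Lemma~\ref{lem:square}(i), the four algebras $\Lambda(\Gamma,L)$ are pairwise non-isomorphic. They form three derived equivalence classes, since $\Lambda(\Gamma,\{\alpha\})$ and $\Lambda(\Gamma,\{\eta\})$ are derived equivalent.
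\end{example}

\begin{thebibliography}{99}

\bibitem{Ai} T.~Aihara, \emph{Derived equivalences between symmetric special biserial algebras}, J. Pure Appl. Algebra 219 (2015).

\bibitem{AI} T.~Aihara, O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012).

\bibitem{An} M.~Antipov, \emph{Derived equivalence of symmetric special biserial algebras}, arXiv:math/0701586.

\bibitem{AZ1} M.~Antipov, A.~Zvonareva, \emph{On stably biserial algebras and the Auslander--Reiten conjecture for special biserial algebras}, J. Math. Sci. 240 (2019); arXiv:1711.05021.

\bibitem{AZ2} M.~Antipov, A.~Zvonareva, \emph{Brauer graph algebras are closed under derived equivalence}, Math. Z. 301 (2022); arXiv:1908.09645.

\bibitem{AIP} S.~Ariki, K.~Iijima, E.~Park, \emph{Representation type of finite quiver Hecke algebras of type $A^{(1)}_\ell$ for arbitrary parameters}, Int. Math. Res. Not. (2015).

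\bibitem{ARS} M.~Auslander, I.~Reiten, S.~O.~Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.

\bibitem{BHS} R.~Bocian, T.~Holm, A.~Skowro\'nski, \emph{Derived equivalence classification of nonstandard selfinjective algebras of domestic type}, Comm. Algebra 35 (2007).

\bibitem{BR} M.~C.~R.~Butler, C.~M.~Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987).

\bibitem{CLLX} P.~Chen, N.~Li, Y.~Liu, B.~Xing, \emph{Brauer graph algebras are closed under stable equivalence of Morita type}, arXiv:2608.14253.

\bibitem{ES1} K.~Erdmann, A.~Skowro\'nski, \emph{Algebras of generalized dihedral type}, Nagoya Math. J. 240 (2020).

\bibitem{ES2} K.~Erdmann, A.~Skowro\'nski, \emph{From Brauer graph algebras to biserial weighted surface algebras}, J. Algebraic Combin. 51 (2020).

\bibitem{Ho} T.~Holm, \emph{Derived equivalence classification of algebras of dihedral, semidihedral, and quaternion type}, J. Algebra 211 (1999).

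\bibitem{HZ} T.~Holm, A.~Zimmermann, \emph{Generalized Reynolds ideals and derived equivalences for algebras of dihedral and semidihedral type}, J. Algebra 320 (2008).

\bibitem{Ka} M.~Kauer, \emph{Derived equivalence of graph algebras}, Contemp. Math. 229 (1998).

\bibitem{LCLX} N.~Li, P.~Chen, Y.~Liu, B.~Xing, \emph{Classification of Brauer graph algebras under stable equivalence of Morita type}, arXiv:2608.22715.

\bibitem{MS} B.~Marsh, S.~Schroll, \emph{The geometry of Brauer graph algebras and cluster mutations}, J. Algebra 419 (2014).

\bibitem{OZ} S.~Opper, A.~Zvonareva, \emph{Derived equivalence classification of Brauer graph algebras}, Adv. Math. 402 (2022); arXiv:2103.12049.

\bibitem{Po} Z.~Pogorza\l y, \emph{Algebras stably equivalent to selfinjective special biserial algebras}, Comm. Algebra 22 (1994).

\bibitem{Ri1} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39 (1989).

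\bibitem{Ri2} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991).

\bibitem{Rog} K.~W.~Roggenkamp, \emph{Biserial algebras and graphs}, in: Algebras and Modules II, CMS Conf. Proc. 24 (1998).

\bibitem{Rou} R.~Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011).

\bibitem{Sc} S.~Schroll, \emph{Brauer graph algebras}, arXiv:1612.00061.

\bibitem{SMS} \emph{Simple-minded systems over self-injective biserial algebras}, preprint (2026), arXiv:2612.34085.

\bibitem{ZZ} G.~Zhou, A.~Zimmermann, \emph{Classifying tame blocks and weakly symmetric algebras up to stable equivalences of Morita type}, J. Pure Appl. Algebra 215 (2011).

\bibitem{Zi} A.~Zimmermann, \emph{Representation Theory: A Homological Algebra Point of View}, Springer, 2014.

\end{thebibliography}

\end{document}
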